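\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[plainpages=false]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lt}{\mathfrak t}
\newcommand{\OO}{\mathcal O}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Uniqueness and non-uniqueness of ancient K\"ahler Ricci flows\\ on toric orbifolds of arbitrary topological type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the uniqueness of K\"ahler Ricci shrinkers on toric orbifolds to complete ancient flows, assuming neither a curvature bound nor finite topological type. Every such flow has an asymptotic quadratic form. This form and the K\"ahler class determine the flow under a growth condition on the moment polyhedron, which allows infinitely many facets and is automatic for shrinkers and for noncollapsed flows. Without the condition uniqueness fails, even among steady solitons in complex dimension three.
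\end{abstract}

\tableofcontents

\section{Introduction}

A K\"ahler Ricci shrinker on a complex orbifold $(M,J)$ is a complete K\"ahler metric $g$ that solves
\[
\Rc+\na^2f=\tfrac12 g
\]
for some function $f$. It generates an ancient solution $g(t)=-t\,\psi_t^*g$, $t<0$, of the flow $\partial_tg=-2\Rc$.

Shrinkers on a compact complex manifold are unique up to biholomorphism by Tian and Zhu \cite{TZ}. Cifarelli \cite{Ci22} treated noncompact toric manifolds. Y.~Li and W.~Zhang \cite[Theorem 1.1]{LZ24} proved that a complex orbifold $M^{2n}$ with an effective holomorphic $\T^n$-action has at most one invariant shrinker of bounded scalar curvature. For manifolds the problem has since been settled by Esparza and J.~Zhang \cite{EZ26}, with no symmetry or curvature assumption; see also \cite{CD26}.

These results compare one soliton with another. General ancient flows are more varied. The sphere carries the King--Rosenau solution \cite{DHS12}, and $\C^n$ carries families of invariant steady solitons \cite{AC23}. Unlike shrinkers, invariant ancient flows can also have infinite topological type \cite{AKL89}. Conjectures on the noncollapsed case appear in \cite{SZ24}. We ask how much of the theorem of Li and Zhang survives without self-similarity.

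Let $(M^{2n},J,\T^n)$ be a connected complex orbifold with an effective holomorphic $\T^n$-action that has a fixed point. A \emph{toric ancient flow} is a K\"ahler Ricci flow $g(t)$, $t<0$, of complete $\T^n$-invariant metrics. We attach two objects to it in Proposition \ref{prop:str} and Theorem \ref{thm:Q}. The first is the image of its suitably scaled moment map, a polyhedron
\[
P_t=\{x\in\lt^*\mid \la\nu_i,x\ra+a_i\ge t\ \text{ for all } i\}
\]
with possibly infinitely many facets. The lattice vectors $\nu_i$ depend only on $M$, and the $a_i$ record the K\"ahler class. The second is a positive semidefinite quadratic form on $\lt^*$, the \emph{asymptotic form}
\[
Q(e,e)=\inf G(e,e).
\]
Here $G^{-1}$ is one quarter of the metric induced on a principal orbit, and the infimum is over all such orbits and all times. We call the flow \emph{tame} if
\begin{enumerate}[label=(T\arabic*)]
\item $\sup_i|\la\nu_i,e\ra|<\infty$ for every $e\in\ker Q$;
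\item $|\nu_i|\le C(1+|a_i|)^\beta$ for some $C$ and some $\beta\in[0,\frac12)$.
\end{enumerate}
Both conditions are trivial if there are finitely many facets. Moreover, the inequality in (T2) always holds with $\beta=\frac12$, by \eqref{eq:E1}. Tame flows of infinite type include the Gibbons--Hawking metrics with potential $1+\sum|p-p_i|^{-1}$ and collinear centers satisfying $|p_i|\ge i^{1+\ep}$. Our main theorem is the following.

\begin{thm}\label{thm:A}
Let $g(t)$ and $\hat g(t)$ be toric ancient flows on $(M^{2n},J,\T^n)$ with the same K\"ahler classes and the same asymptotic form. If one of them is tame, then $\hat g(t)=\Psi^*g(t)$ for an equivariant biholomorphism $\Psi$ independent of $t$.
\end{thm}

A flow is \emph{noncollapsed} if there is $\kappa>0$ such that every ball of radius $r$ on which $|\Rm|\le r^{-2}$ has volume at least $\kappa r^{2n}$. Such flows are always tame, and so are shrinkers.

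\begin{cor}\label{cor:A}
Let $(M^{2n},J,\T^n)$ be any complex orbifold with an effective holomorphic $\T^n$-action. Up to equivariant biholomorphism, it has at most one invariant K\"ahler Ricci shrinker. If the action has a fixed point, there is at most one noncollapsed toric ancient flow with given K\"ahler classes.
\end{cor}

The first assertion is \cite[Theorem 1.1]{LZ24} without its curvature hypothesis. One would naturally expect Theorem \ref{thm:A} to hold with no tameness assumption. This is false.

\begin{thm}\label{thm:B}
There is a toric orbifold of complex dimension three with two complete invariant steady gradient K\"ahler Ricci solitons that have the same K\"ahler class, the same soliton vector field and the same asymptotic form, but do not differ by an equivariant biholomorphism.
\end{thm}

The example violates (T1). We do not know whether (T1) alone implies uniqueness.

The proof in \cite{LZ24} rests on the convexity of the Ding functional, for which a general flow offers no substitute. We work instead with the equation $u_t=\log\det D^2u$ for the symplectic potential. The basic estimates must not depend on the number of facets. We obtain them by integrating the pairing $\la x,Du\ra$ against the heat kernel. This pairing is the pseudo-Euclidean distance familiar from spacelike submanifolds \cite{CY76}. The blow-down of a tame flow is then the product of a flat factor and a possibly singular shrinker. We identify it using the monotonicity of the $H$-functional \cite{He16} and the uniqueness of moment measures \cite{CK15}. The Brascamp--Lieb inequality \cite{BL76} shows that the difference of two potentials cannot grow slowly. This last step follows a scheme used for Calabi--Yau metrics in \cite{Sz20}.

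For Theorem \ref{thm:B} we add facets at widely separated scales. Each one changes the asymptotic form by an explicit nonlinear map, and we steer two different orbits of these maps to the same limit.

Section 2 establishes the polyhedral structure. Section 3 constructs the asymptotic form and estimates the rate of convergence to it. Section 4 contains the proofs of the main results.

\section{Ancient flows on toric orbifolds}

\subsection{Maximum principles}

We write $\Box=\partial_t-\Delta$, and call $w$ caloric if $\Box w=0$ and a subsolution if $\Box w\le0$. The first lemma is the argument of B.-L.~Chen \cite{Ch09}.

\begin{lem}\label{lem:chen}
On a complete ancient orbifold Ricci flow, let $F$ be continuous. Suppose that on $\{F>0\}$ it is smooth and $\Box F\le-cF^2$ with $c>0$. Then $F\le0$. In particular, $R\ge0$.
\end{lem}

\begin{proof}
Fix a time interval $[t_1,t_2]$ and a regular point $p$. By \cite[Lemma 8.3(a)]{Pe02}, $\Box d_t(p,\cdot)\ge-C_0$ in the barrier sense outside a small ball, where $C_0$ depends only on the curvature near $p$. This remains true on an orbifold: a minimizing geodesic from $p$ is regular except at its endpoint, where one lifts to a chart.

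Let $\eta=\chi((d_t+C_0(t-t_1))/A)$ for a nonincreasing cutoff $\chi$. Then $\Box\eta^2+8|\na\eta|^2\le CA^{-2}$. Evaluating at a positive maximum gives
\begin{equation}\label{eq:loc}
(t-t_1)\eta^2F\le c^{-1}\big(1+C(t_2-t_1)A^{-2}\big).
\end{equation}
Let $A\to\infty$ and then $t_1\to-\infty$. For the last assertion take $F=-R$.
\end{proof}

\begin{lem}\label{lem:grad}
On a complete ancient K\"ahler Ricci flow, let $l\ge0$ have real holomorphic gradient and satisfy $\Box l=-c$ for a constant $c$. Then $|\na l|^2\le4c_+l$.
\end{lem}

\begin{proof}
We have $\Box|\na l|^2=-2|\na^2l|^2$. Since $\na^2l$ is $J$-invariant, $|\na^2l|^2\ge2|\na|\na l||^2$. Therefore
\begin{equation}\label{eq:kato}
\Box\log|\na l|^2\le0.
\end{equation}
This inequality uses neither completeness nor the sign of $l$. For $a>0$ it shows that $F=|\na l|^2/(l+a)^2$ satisfies $\Box F\le-2F(F-c_+/a)$. Lemma \ref{lem:chen} gives $F\le c_+/a$. Let $a$ tend to the value of $l$ at the given point.
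\end{proof}

\subsection{The moment polyhedron}

Let $g$ be a complete invariant K\"ahler metric, and let $X_\xi$ be the field generated by $\xi\in\lt$. The functions $\omega(X_\xi,X_\eta)$ are constant, so they vanish because there is a fixed point. On the union $M^\circ$ of the $n$-dimensional orbits put
\[
H(\xi,\eta)=\tfrac14g(X_\xi,X_\eta),\quad G=H^{-1},\quad 2\la\xi,dx\ra=-\iota_{X_\xi}\omega,\quad dy=G\,dx.
\]
The forms $dx$ and $dy$ are closed, $y/2+\sqrt{-1}\,\theta$ are local holomorphic coordinates, and $g=G(dx,dx)+4H(d\theta,d\theta)$.

We use the standard local model; see \cite{Ab01} and \cite[Corollary 2.21, Section 3.1]{LZ24}. The set $M\setminus M^\circ$ is a locally finite union of divisors $D_i$. Each has a lattice vector $\nu_i$, its primitive normal multiplied by its label. Near a point lying exactly on $D_1,\dots,D_m$, the map $x$ identifies the orbit space with a corner $\{\ell_1,\dots,\ell_m\ge0\}$, where $\ell_i=\la\nu_i,x\ra+\text{const}$. There
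\begin{equation}\label{eq:bdry}
y-\sum\nu_i\log\ell_i\quad\text{and}\quad\log\det G+\sum\log\ell_i\quad\text{are smooth}.
\end{equation}
Also $\Delta\ell_i=1$ and $|\na\ell_i|^2/\ell_i=1$ on $D_i$.

\begin{lem}\label{lem:conv}
The functions $x,y$ are single-valued and injective on $B=M^\circ/\T^n$. The image $\Omega=x(B)$ is open and convex, and every $\ell_i$ is positive on it.
\end{lem}

\begin{proof}
Identify $\lt$ and $\lt^*$ with $\R^n$. The closed coframe $dx+dy$ defines a flat metric on $B$ that dominates $G$. A path of finite flat length converges in $M/\T^n$ with $y$ bounded, so by \eqref{eq:bdry} it converges in $B$. Hence the flat metric is complete, and $x+y$ maps the universal cover $\tilde B$ diffeomorphically onto $\R^n$.

Since $|dx-dy|<|dx+dy|$, the pairs $(x,y)$ form a maximal, strictly monotone graph. So $x$ and $y$ are injective on $\tilde B$, and the open set $x(\tilde B)$ is convex \cite{Mi61}. As $y$ blows up along each $D_i$, the corresponding hyperplanes support this set. At a fixed point they bound a cone containing no line. A nontrivial deck transformation would preserve $x(\tilde B)$ and act on it by a nonzero translation. Thus $\tilde B=B$.
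\end{proof}

For a toric ancient flow set $\OO=\{(x,t)\mid t<0,\ x\in\Omega_t\}$ and $\ell=\inf_i\ell_i$.

\begin{prop}\label{prop:str}
The action extends to $(\C^*)^n$, and $x$ can be normalized so that $\Box x=0$ and $\ell_i=\la\nu_i,x\ra+a_i-t$. The map $x(\cdot,t)$ is proper, and $\Omega_t=\{\ell(\cdot,t)>0\}$. There is a function $u$ on $\OO$, convex in $(x,t)$, with
\begin{equation}\label{eq:MA}
y=Du,\qquad G=D^2u,\qquad u_t=\log\det D^2u.
\end{equation}
Moreover,
\begin{gather}
H(\nu_i,\nu_i)\le4\ell_i,\quad\text{that is,}\quad G\ge\nu_i\otimes\nu_i/(4\ell_i),\label{eq:E1}\\
|\Rm|+|D^3u|_G^2+|\partial_tG|_G+|\na u_t|^2+|u_{tt}|\le C(n)/\ell.\label{eq:E2}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1: the potential.} A Killing potential $h$ satisfies $\na\Delta h=-2\Rc(\na h)$. Hence $d\Box x=0$, and we may arrange $\Box x=0$. Evaluating on $D_i$ gives the formula for $\ell_i$, and Lemma \ref{lem:grad} gives \eqref{eq:E1}. So the fields $\na\ell_i$ grow at most linearly and are complete. The action therefore extends, and $y(B)=\R^n$.

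We can write $x=D\phi(y,t)$ with $D^2\phi=H$ and $\phi_t=\log\det D^2\phi$. Since $\phi_{tt}=-R\le0$, the function $u=\sup_y(\la x,y\ra-\phi)$ is convex in $(x,t)$. The interior of its domain is $\OO$, and \eqref{eq:MA} holds there.

By Lemma \ref{lem:grad}, a nonconstant affine function that is positive on $\OO$ has negative $t$-derivative. Let $\mathcal F$ consist of those with $t$-derivative $-1$. Then $\OO=\{\inf\mathcal F>0\}$. In Steps 2 and 3, $\ell$ temporarily denotes $\inf\mathcal F$.

\emph{Step 2: the estimate \eqref{eq:E2}.} This is a parabolic form of Calabi's estimate \cite{Ca58}. Let $\Gamma$ be the tensor of Christoffel symbols in the coordinates $y/2+\sqrt{-1}\,\theta$. Then $\Box|\Gamma|^2=-2|\na\Gamma|^2$ by \cite{PSS07}, and $\na^{0,1}\Gamma=-\Rm$. At a point where $\phi_{ij}=\delta_{ij}$, invariance gives
\[
B^k_{lij}:=\na_l\Gamma^k_{ij}-\na_{\bar l}\Gamma^k_{ij}=\phi_{klm}\phi_{ijm}-\phi_{lim}\phi_{jkm}-\phi_{ljm}\phi_{ikm}.
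\]
Since $B^k_{iik}+B^k_{kii}=-2|D^3\phi|^2$, we get $|\na\Gamma|\ge c(|\Gamma|^2+|\Rm|)$. Thus, for large $C$, the function $F=(|\Rm|^2+\delta^2)^{1/2}-\delta+C|\Gamma|^2$ satisfies $\Box F\le-cF^2$ on $M^\circ$.

Fix $p=(x_0,t_0)$ and let $r=\ell(p)$. The symmetric convex set
\[
\mathcal E=\{e: |\la Dl,e\ra|\le l(p)\text{ for all }l\in\mathcal F\}
\]
is bounded. By John's theorem, choose linear coordinates with $B_1\subset\frac12\mathcal E\subset B_{\sqrt n}$. On $(x_0+B_1)\times[t_0-r,t_0]\subset\OO$, Lemma \ref{lem:grad} gives $|\na l|/l(p)\le Cr^{-1/2}$. The polar of $\mathcal E$ is the closed convex hull of the vectors $\pm Dl/l(p)$, so $H\le C/r$ there. A cutoff $\eta(x)$ for this ball has $|\Box\eta^2|+|\na\eta|^2\le C/r$. As in \eqref{eq:loc}, $F(p)\le C/r$. Finally, $|D^3u|_G^2+|D^4u|_G\le C(|\Gamma|^2+|\Rm|)$, and differentiating \eqref{eq:MA} yields \eqref{eq:E2}.

\emph{Step 3: properness.} Fix $t$ and a large ball $B_A$. The set $\overline{\Omega_t\cap B_A}$ is compact in $\Omega_{t-1}$. Integrating the bound on $u_{tt}$ gives $|u|\le C$ and $|u_t|\le C\log(2+1/\ell)$ on $\Omega_t\cap B_A$. For small $e$, convexity gives
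\[
u(x+e,t-1)\ge u(x,t)+\la y,e\ra-u_t(x,t).
\]
Hence $|y|\le C\log(2+1/\ell)$ there.

Fix $x_*\in\Omega_t\cap B_A$ and put $x_j=x+2^{-j}(x_*-x)$. Concavity gives $\ell(x_j,t)\ge c2^{-j}$. So the length of $[x_j,x_{j+1}]$ is at most
\[
\la x_j-x_{j+1},y_j-y_{j+1}\ra^{1/2}\le C\big((j+1)2^{-j}\big)^{1/2}.
\]
This is summable. Thus $\{|x|<A\}$ is bounded in $M$, and $x$ is proper.

Every point of $\partial\Omega_t$ now lies in the image of some $D_i$. So $\Omega_t=\{\inf\ell_i>0\}$, and Step 2 applies with $\{\ell_i\}$ in place of $\mathcal F$.
\end{proof}

On functions of $(x,t)$ we have $\Box=\partial_t-H^{ij}\partial_i\partial_j$ and $|\na w|^2=H(Dw,Dw)$. In particular, $u_t$ and $y_e:=\la y,e\ra$ are caloric on $M^\circ$. For $r\le\ell(x_0,t_0)$ and small $c(n)$, consider the \emph{standard cylinder}
\[
\{G(x_0,t_0)(x-x_0,x-x_0)\le cr\}\times[t_0-r,t_0].
\]
On it $\ell\ge r/2$ by \eqref{eq:E1}, and $G$ is comparable to $G(x_0,t_0)$ by \eqref{eq:E2}. After an affine rescaling the coefficients of $\Box$ are uniformly Lipschitz, so interior Schauder estimates apply.

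\section{Asymptotic geometry of toric ancient flows}

After translating $t$ and $x$, we assume that the flow is defined for $t\le0$ and that $0\in\Omega_0$.

\subsection{Heat kernel estimates}

Let $D_1,\dots,D_n$ meet at a fixed point, and set $\varrho=\ell_1+\dots+\ell_n$. This function is proper, $\Box\varrho=-n$, and $|\na\varrho|^2\le4n\varrho$. Write $K_{t,s}$ for the minimal heat operator from time $s$ to time $t$. The next lemma is well known for compact flows \cite{HN14,Bam20}.

\begin{lem}\label{lem:heat}
\begin{enumerate}[label=(\roman*)]
\item Let $w:M\times[s,t]\to[-\infty,\infty)$ be continuous, and a smooth subsolution where it is finite. If $w\le C(1+\varrho)^m$, then $w\le K_{t,s}w$. In particular, $K_{t,s}1=1$ and $K_{t,s}x=x$.
\item We have $2(t-s)|\na K_{t,s}\varphi|^2\le K_{t,s}(\varphi^2)$. If $\varphi\ge0$ is $L$-Lipschitz, then $K_{t,s}e^\varphi\le\exp(K_{t,s}\varphi+L^2(t-s))$.
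\end{enumerate}
\end{lem}

\begin{proof}
For (i), use the supersolution $e^{Ct}(1+\varrho)^{m+1}$ as a barrier. For (ii), by approximation take $\varphi\in C_c^\infty$, and let $w=K_{t,s}\varphi$. With $\eta=\chi(\varrho/A)$, the function $\eta^2|\na w|^2+CA^{-1}w^2$ is a subsolution. Letting $A\to\infty$ gives $|\na w|\le L$. Now apply (i) to $2(t-s)|\na w|^2+w^2$ and to $-e^{w+L^2(t-s)}$.
\end{proof}

The following estimate controls all facets at once.

\begin{lem}\label{lem:Z}
Let $(x_0,t)\in\OO$, $s=t-\tau$ and $Z(x)=\tau^{-1}\la x-x_0,Du(x,s)-Du(x_0,s)\ra\ge0$. Then
\begin{equation}\label{eq:Z}
K_{t,s}Z(x_0)\le2n.
\end{equation}
At time $s$, with $C=C(n)$, we have
\begin{gather}
\log(2+\tau/\ell(x))\le C(1+Z),\label{eq:Z1}\\
e^{-C(1+Z)}G(x_0)\le G(x)\le e^{C(1+Z)}G(x_0),\label{eq:Z2}\\
|y_e(x)-y_e(x_0)|\le\tau Z+u(x_0+e)+u(x_0-e)-2u(x_0)\quad\text{if }x_0\pm e\in\Omega_s.\label{eq:Z3}
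\end{gather}
Consequently,
\begin{equation}\label{eq:E3}
H(x_0,t)\le CH(x_0,s)\qquad\text{for all }s\le t.
\end{equation}
\end{lem}

\begin{proof}
The function $\la x-x_0,y\ra+2nt$ is caloric on $M^\circ$. It tends to $+\infty$ at the divisors by \eqref{eq:bdry}, and is at least $-C(1+|x|)$ by convexity. Lemma \ref{lem:heat}(i) gives \eqref{eq:Z}.

Next, $\tau Z$ is the integral of $G(x-x_0,x-x_0)$ along the segment from $x_0$ to $x$. By \eqref{eq:E1},
\[
4\tau Z\ge(\ell_i(x_0)-\ell_i(x))\log\big(\ell_i(x_0)/\ell_i(x)\big).
\]
Since $\ell_i(x_0,s)\ge\tau$, this proves \eqref{eq:Z1}. At parameter $r\in[0,1]$ on the segment, $\ell\ge(1-r)\tau+r\ell(x)$. By Cauchy--Schwarz, the integral of $\ell^{-1/2}$ with respect to arclength is at most $C(Z\log(2+\tau/\ell(x)))^{1/2}$. So \eqref{eq:E2} gives \eqref{eq:Z2}.

Convexity gives $\pm y_e(x)\le u(x_0\pm e)-u(x_0)+\tau Z$ and $\mp y_e(x_0)\le u(x_0\mp e)-u(x_0)$. Their sum is \eqref{eq:Z3}. Finally, \eqref{eq:kato}, \eqref{eq:Z} and \eqref{eq:Z2} give
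\[
\log H(\xi,\xi)(x_0,t)\le K_{t,s}\log H(\xi,\xi)\le\log H(\xi,\xi)(x_0,s)+C.\qedhere
\]
\end{proof}

For $\tau\ge1$, let $A_\tau$ be a linear map such that $\tau^{-1}A_\tau^{\mathsf T}G(0,-\tau)A_\tau$ is uniformly comparable to the identity. Set
\[
u^\tau(x,t)=\tau^{-1}u(A_\tau x,\tau t)+\text{affine},\qquad\ell^\tau(x,t)=\tau^{-1}\ell(A_\tau x,\tau t).
\]
The affine function of $(x,t)$ is chosen so that \eqref{eq:MA} holds and $u^\tau,Du^\tau$ vanish at $(0,-1)$. This is the potential of $\tau^{-1}g(\tau t)$ in another basis of $\lt$, so all the estimates above apply to it.

\begin{lem}\label{lem:blow}
The following hold with constants independent of $\tau$.
\begin{enumerate}[label=(\roman*)]
\item $|u^\tau|\le C(1+|x|+|t|)^3$. Every sequence $\tau\to\infty$ has a subsequence along which $\ell^\tau\to\ell^\infty$ locally uniformly, and $u^\tau\to u^\infty$ smoothly on $\{\ell^\infty>0,\ t<0\}$, with $D^2u^\infty>0$.
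\item Let $d$ be the rescaled distance from the orbit $\{x=0\}$ at time $-1$. On the rescaled $\Omega_{-1}$,
\[
|x|+|H^\tau(x,-1)|+|G^\tau(x,-2)|+|Du^\tau(x,-2)|\le e^{C(1+d)}.
\]
At base points with $|x|\le c$ and $t\ge-\frac12$, we have $K_{t,-1}\big(e^{md}+\log(2+1/\ell^\tau)\big)\le C_m$ for every $m$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit the superscript. By \eqref{eq:E3}, $G(0,-T)\le C$ for $T\ge1$. So the standard cylinder at $(0,-T)$ contains $\{|x|\le c\sqrt T\}$. Integrating \eqref{eq:E2} along $x=0$ and then across this ball gives $|u_t|\le C\log2T$ and $|u|\le CT\log2T$ there.

Given $(x,t)$, take $T=C(1+|x|^2+|t|)$ and integrate \eqref{eq:E2} from $-T$ to $t$. This gives the bound on $u$, and two-sided bounds on $G$ wherever $|x|+|t|+1/\ell$ is bounded. The concave functions $\ell$ are locally bounded, since they are positive on these balls and bounded at the origin. This proves (i).

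A path from $0$ in $\Omega_{-1}$ of length $d$ has length at most $Cd$ at time $-2$, by \eqref{eq:E3}. At that time $\ell\ge1$ along it, so \eqref{eq:E2} and \eqref{eq:E3} give the pointwise bounds. Since $d\le C+\sqrt Z$, the integral bound follows from Lemmas \ref{lem:Z} and \ref{lem:heat}(ii).
\end{proof}

\subsection{The asymptotic form}

In this subsection we take $A_T=\sqrt T\,G(0,-T)^{-1/2}$, so that $G^T(0,-1)=I$. Every given point of $\OO$ tends to $(0,0)$ in the rescaled coordinates. The splitting argument below is modeled on \cite{CCM95}.

\begin{thm}\label{thm:Q}
For every toric ancient flow, $Q=\lim_{T\to\infty}G(0,-T)$ exists, and $G\ge Q$ everywhere.
\end{thm}

\begin{proof}
By \eqref{eq:E3}, $G(0,-T)$ is bounded. It suffices to prove $G\ge Q$ for any subsequential limit $Q$. Fix $e$, and put $\eta_T=G(0,-T)e$ and $\xi=Qe=\lim\eta_T$. For any $p$ we have $H(p)\le CH(0,-T)$ when $T$ is large. Applying this to $\eta_T$ shows that $L:=\sup H(\xi,\xi)$ is finite.

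In the rescaled coordinates, $\xi$ and $\eta_T$ are represented by the bounded vectors $\xi_T=G(0,-T)^{-1/2}\xi$ and $e_T=G(0,-T)^{1/2}e$. Pass to limits $\xi_\infty$, $e_\infty$ and $u^\infty$.

If $H(p)(\xi,\xi)\ge L-\delta$, then $K_{t,-T}(L-H(\xi,\xi))(p)\le\delta$. By Lemma \ref{lem:blow}(ii), half of the heat kernel lies in a compact subset of the limit domain that does not depend on $p$. Hence $H^\infty(\xi_\infty,\xi_\infty)$ attains its supremum $L$ at time $-1$. Recall that $\Box H(\xi,\xi)=-2|\na^2\la\xi,x\ra|^2$. By the strong maximum principle, $\la\xi_\infty,x\ra$ has zero Hessian for $t\le-1$. It is thus an affine function of $y$, and it is independent of time because it is caloric. In other words,
\begin{equation}\label{eq:split}
H^\infty\xi_\infty=\xi_\infty\qquad\text{for }t\le-1.
\end{equation}

Lemma \ref{lem:blow}(ii) now gives $K_{t,-T}H(\xi,\eta_T)\to\la\xi,e\ra$ and $K_{t,-T}H(\eta_T,\eta_T)\le C$ at $p$. The form $K_{t,-T}H-H$ is nonnegative, so Cauchy--Schwarz yields
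\[
|\la\xi,e\ra-H(p)(\xi,\xi)|^2\le C\delta.
\]
Hence $L=\la\xi,e\ra=Q(e,e)$. Since $\la\xi,e\ra^2\le G(e,e)H(\xi,\xi)$, we conclude that $G(e,e)\ge Q(e,e)$.
\end{proof}

Choose linear coordinates $x=(x',x'')\in\R^k\times\R^{n-k}$ with $Q=|x'|^2$, and put $\rho=|x'|^2+|x''|+|t|$. The function $\Theta=1+|x'|^2+\varrho+|t|$ is comparable to $1+\rho$. Since $G\ge Q$, it satisfies $|\Box\Theta|\le C$ and $|\na\Theta|^2\le C\Theta$. So $(\Theta+C_m(t-s))^m$ is a supersolution, and
\begin{equation}\label{eq:mom}
K_{t,t-\tau}(\rho^m)\le C_m(1+\rho+\tau)^m.
\end{equation}

\begin{prop}\label{prop:rate}
If the flow is tame, then
\[
|(G-Q)e|_H\le C|e|(1+\rho)^\beta\ell^{-1/2}.
\]
For $e\in\ker Q$ this holds with $\beta=0$.
\end{prop}

\begin{proof}
Let $|e|=1$. The left side is $|\na(y_e-\la Qe,x\ra)|$. Tameness gives $a_i\le\ell_i+C|x''|+C(1+a_i)^{1/2}|x'|$. Hence
\[
|\la\nu_i,e\ra|\le C(1+\rho+\ell_i)^\beta,
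\]
where we take $\beta=0$ if $e\in\ker Q$. So for $(x_0,t)\in\OO$,
\begin{equation}\label{eq:h}
x_0\pm he\in\Omega_{t-\tau}\qquad\text{for }h=c\,\tau(1+\rho+\tau)^{-\beta}.
\end{equation}

\emph{Step 1: one scale.} For $q=(x_1,t_1)\in\OO$, let
\[
E_q=u(q)-u-\la x_1-x,y\ra-(t_1-t)u_t.
\]
This function is nonnegative by convexity. It satisfies $\Box E_q=-n$ and tends to $+\infty$ at the divisors.

Let $s'<s\le t$ and $\tau=s-s'$, and write $E=E_{(x_0,s')}$. The functions $E_{(x_0\pm he,s')}$ equal $E\mp hy_e$ up to constants. Applying Lemma \ref{lem:heat}(i) to them gives
\[
h|K_{t,s'}y_e-K_{t,s}y_e|(x_0)\le K_{t,s}E(x_0)+n\tau.
\]
By \eqref{eq:E2}, $E(x_0,s)\le C\tau^2/\ell(x_0,s)$. If $s<t$, convexity also gives
\[
E(x,s)\le E(x_0,s)+(t-s)Z+\tau\big(u_t(x,s)-u_t(x_0,s)\big),
\]
and the last term is at most $C\tau(1+Z)$ by \eqref{eq:Z2}. Therefore
\begin{equation}\label{eq:one}
|K_{t,s'}y_e-K_{t,s}y_e|\le C(1+\rho+\tau)^\beta
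\end{equation}
in each of two cases: when $s=t$ and $\tau\le2\ell$, and when $t-s=\tau/2$.

\emph{Step 2: summing the scales.} Fix $p=(x,t)$, and put $r=\ell(p)$, $s_j=t-2^jr$ and $w_j=K_{\cdot,s_j}y_e$. The first case of \eqref{eq:one} bounds the caloric function $y_e-w_0$ on the standard cylinder at $p$. So its gradient at $p$ is at most $C(1+\rho)^\beta r^{-1/2}$. The second case bounds $w_j-w_{j+1}$ at time $s_{j-1}$. By Lemma \ref{lem:heat}(ii) and \eqref{eq:mom},
\[
|\na(w_j-w_{j+1})|(p)\le C(1+\rho+2^jr)^\beta(2^jr)^{-1/2}.
\]
Since $\beta<\frac12$ and $r\le C(1+\rho)$, these terms sum to the claimed bound.

\emph{Step 3: the remainder.} It remains to show that $\na K_{t,-2T}(y_e-\la Qe,x\ra)(p)\to0$. Use the notation of the previous proof. Up to a constant, $T^{-1/2}(y_e-\la Qe,x\ra)$ is the rescaled function
\[
v_T=\partial_{e_T}u^T-\la\xi_T,x\ra.
\]
We have $|e_T-\xi_T|^2\le G(0,-T)(e,e)-Q(e,e)\to0$. So $v_T\to0$ locally uniformly for $t\le-1$, by \eqref{eq:split}.

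Let $\varphi_T=K_{-1,-2}v_T$. Apply \eqref{eq:Z3} with the vector $he_T$. The choice $h=e^{-C(1+d)}$ gives $|\varphi_T|\le e^{C(1+d)}$, by Lemma \ref{lem:blow}(ii).

For base points in a bounded set, \eqref{eq:h} allows any fixed $h$ once $T$ is large. Then $|\partial_{e_T}u^T|\le C_h+Z/h$. Also $\la\xi_T,x\ra$ has bounded gradient, hence bounded variance. So $v_T$ is uniformly integrable. The sublevel sets of $Z$ stay in compact subsets of the limit domain, by \eqref{eq:Z1} and \eqref{eq:Z2}. It follows that $\varphi_T\to0$ locally uniformly.

By Lemma \ref{lem:blow}(ii), $\varphi_T\to0$ in $L^2$ of the heat kernel based at $p$. Lemma \ref{lem:heat}(ii) completes the proof.
\end{proof}

\section{Proof of the main theorems}

\subsection{The blow-down of a tame flow}

Let the flow be tame, and now take $A_\tau(x',x'')=(\sqrt\tau\,x',\tau x'')$. This choice is allowed: $G(0,-\tau)\ge\frac12Q+c/\tau$ by \eqref{eq:E1}, and $G(0,-\tau)\le C/\tau$ on $\ker Q$ by Proposition \ref{prop:rate}.

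By (T2), $a_i+\la\nu_i,x'\ra\ge-C(1+|x'|^{1/(1-\beta)})$. Hence $\ell^\infty=\inf_i\la\nu_i,x''\ra-t$, and the limit domain is
\[
\OO_\infty=\{t<0,\ x''\in|t|\Pi\},\qquad\Pi=\{l>0\}\subset\ker Q,\qquad l(z)=1+\inf_i\la\nu_i,z\ra.
\]
By Proposition \ref{prop:rate}, on compact subsets of $\OO_\infty$,
\begin{equation}\label{eq:rows}
D\big(D_{x'}u^\tau-x'\big)=O(\tau^{\beta-1/2}).
\end{equation}
So every limit has the form $u^\infty=\frac12|x'|^2+U(x'',t)$.

We recall two facts. Let $\psi$ be a smooth function on a Euclidean space with $D^2\psi>0$ and $\int e^{-\psi}dy=1$. Let $\mu$ be the image of $e^{-\psi}dy$ under $z=D\psi$. First, $\mu$ determines $\psi$ up to translation \cite[Theorem 2]{CK15}. Second, with the gradient taken in the metric $D^2\psi$,
\begin{equation}\label{eq:BL}
\Var_\mu h\le\int|\na h|^2d\mu,\quad\text{with equality only if $h$ is affine in $z$.}
\end{equation}
This is the inequality of \cite{BL76}. For the equality case, put $\mathcal A=\Delta_y-\la D\psi,D\ra$ and let $h$ have mean zero. For $v\in C_c^\infty$, Bochner's formula gives
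\[
\int\big(|\na h|^2-h^2+(h-\mathcal Av)^2\big)d\mu=\int\big(\|D_y^2v\|^2+|D_zh+D_yv|^2_{D^2\psi}\big)d\mu.
\]
The functions $\mathcal Av$ are dense among those of mean zero \cite{CFM04}. So equality forces $D_zh$ to be constant.

\begin{prop}\label{prop:limit}
There is a convex function $V$, depending only on $\Pi$, such that $U(x'',t)-|t|V(x''/|t|)$ is affine in $x''$ for each $t$. In particular, $u^\infty$ depends only on $Q$ and the $\nu_i$.
\end{prop}

\begin{proof}
Assume $k<n$. For $\sigma\in\R$ and $\tau=e^{-\sigma}$, put $V_\sigma(z)=\tau^{-1}U(\tau z,-\tau)$, and let $H=(D^2V_\sigma)^{-1}$. Define
\[
f=\la z,DV_\sigma\ra-V_\sigma-\log\det D^2V_\sigma+\text{const},\qquad L=H^{ij}\partial_i\partial_j-\la z,D\ra,
\]
with $f(0)=0$. Direct computation gives
\begin{equation}\label{eq:f}
\partial_i(H^{ij}e^{-f})=-z^je^{-f},\qquad\partial_\sigma f=Lf+f+c(\sigma).
\end{equation}
In particular, $L$ is symmetric with respect to $e^{-f}dz$.

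\emph{Uniform bounds.} Rescalings of $u^\infty$ are again limits. So the $V_\sigma$, modulo affine functions, are precompact in $C^\infty_{\rm loc}(\Pi)$ with nondegenerate Hessians. Up to a constant, $f+V_0$ at $\sigma=0$ is the derivative at $r=1$ of the convex function $U(rz,-r)$. Lemma \ref{lem:blow}(i) therefore gives $|f|\le C(1+|z|)^3$ on $\Pi$, uniformly in $\sigma$.

We have $|\na l|^2\le4l$ and $\{l>\ep\}=(1-\ep)\Pi$. Thus the cutoffs $\chi(\log l/\log\ep)$ have Dirichlet energy $O(1/|\log\ep|)$ on bounded sets. So $\partial\Pi$ contributes no boundary terms.

The limit of $\varrho$ satisfies $L\varrho=n-\varrho$ and $|\na\varrho|^2\le4n\varrho$. Testing this equation with $h=\chi(\varrho/A)e^{\varrho/(8n)}$ gives $\int(\varrho-2n)he^{-f}\le0$. Hence $\int e^{c|z|-f}dz\le C$. Consequently there are cutoffs $\eta_j\to1$, compactly supported in $\Pi$, with
\begin{equation}\label{eq:cut}
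\int(1+|z|)^m|\na\eta_j|^2e^{-f}dz\to0
\end{equation}
for every $m$, uniformly in $\sigma$. By \eqref{eq:f}, the probability measure $\mu_\sigma$ proportional to $e^{-f}dz$ has barycenter $0$.

By \eqref{eq:E1}, $V_\sigma$ is superlinear and has infinite slope at $\partial\Pi$. So its Legendre transform $\psi$ is smooth on the whole space. After adding a constant, $D\psi$ maps $e^{-\psi}dy$ to $\mu_\sigma$. The same holds for limits of the $V_\sigma$.

\emph{Monotonicity.} Differentiate $\int\eta_j^2(f+1)e^{-f}$ using \eqref{eq:f}. Together with \eqref{eq:cut}, this shows that $\int|\na f|^2e^{-f}$ is locally integrable in $\sigma$. We may then remove the cutoffs from this identity and from the one for $\int\eta_j^2e^{-f}$. For the entropy $\mathcal S=-\int\log(d\mu_\sigma/dz)\,d\mu_\sigma$, the result is
\[
\mathcal S'(\sigma)=\int|\na f|^2d\mu_\sigma-\Var_{\mu_\sigma}f\ge0.
\]

Since $\mathcal S$ is bounded, the right side tends to zero along some sequence $\sigma_j\to-\infty$. By \eqref{eq:BL} and Fatou's lemma, a subsequential limit $\mu$ of the $\mu_{\sigma_j}$ is proportional to $e^{-\la b,z\ra}dz$ for some $b$. Both $\mu$ and $\mu_\sigma$ have barycenter $0$, so
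\[
0\le\int\log\frac{d\mu_\sigma}{d\mu}\,d\mu_\sigma=\mathcal S(-\infty)-\mathcal S(\sigma)\le0.
\]
Thus $\mu_\sigma=\mu$ for all $\sigma$. The vector $b$ is the unique critical point of the strictly convex function $\int_\Pi e^{-\la b,z\ra}dz$. Hence $\Pi$ determines $V_\sigma$ up to an affine function. Equation \eqref{eq:MA} and the normalization at $(0,-1)$ then determine $u^\infty$.
\end{proof}

\begin{lem}\label{lem:liou}
Let $w$ be caloric for $u^\infty$ on $\OO_\infty$, and let $\gamma\le1$. Suppose that for each $\lambda\ge1$ there is an affine function $B_\lambda(x)$ with
\begin{equation}\label{eq:growth}
|w-B_\lambda|\le C\lambda^\gamma(1+\rho/\lambda)^2.
\end{equation}
Then $w=B(x)+q(x')+t\Delta q$, with $B$ affine and $q$ a quadratic form. If $\gamma<1$, then $q=0$.
\end{lem}

\begin{proof}
With $\tau=e^{-\sigma}$, the function $W=w(\sqrt\tau z',\tau z,-\tau)$ solves $\partial_\sigma W=\mathcal LW$, where
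\[
\mathcal L=\Delta_{z'}-\tfrac12\la z',D_{z'}\ra+L.
\]
This operator is symmetric for the product of $\mu$ with a Gaussian measure. By \eqref{eq:cut} and Caccioppoli's inequality, $W$ evolves by the semigroup of the Friedrichs extension, whose domain contains the affine functions.

Expand in Hermite polynomials in $z'$ and use \eqref{eq:BL}. The spectral subspace of $-\mathcal L$ for $[0,1]$ is then spanned by the affine functions and the quadratic Hermite polynomials, and the latter have eigenvalue $1$. By \eqref{eq:growth} with $\lambda=\tau$, the part of $W$ orthogonal to the affine functions has norm $O(e^{-\gamma\sigma})$ as $\sigma\to-\infty$. Its spectral measure is therefore supported in $[0,\gamma]$.
\end{proof}

\subsection{Uniqueness of solutions}

\subsubsection*{Proof of Theorem \ref{thm:A}}

At a fixed time write $\omega-\hat\omega=d\alpha$ with $\alpha$ invariant. After translating $\hat x$ we have $2\la\xi,x-\hat x\ra=\alpha(X_\xi)$. Since $X_{\nu_i}$ vanishes on $D_i$, the two flows have the same $a_i$, and both are tame. Normalize as in Section 3, with any negative time moved to $0$.

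The function $w=u-\hat u$ is smooth up to the boundary by \eqref{eq:bdry}. By the concavity of $\log\det$, $w$ is a subsolution for $\hat g$, and $-w$ is a subsolution for $g$. Put
\[
N(\tau)=\inf_B\sup_{\rho\le\tau}|w-B|,
\]
where $B$ runs over affine functions of $x$. Lemma \ref{lem:blow}(i) gives $N(\tau)=O(\tau)$. Suppose $N\not\equiv0$.

Fix $\gamma_0\in(\frac12+\beta,1)$. If $N=O(\tau^{\gamma_0})$, set $\gamma=\gamma_0$ and take any $\tau_j'\to\infty$. Otherwise set $\gamma=1$ and take $\tau_j'\to\infty$ with $N(\tau_j')\ge(\tau_j')^{\gamma_0}$. Choose $\tau_j\ge\tau_j'$ at which $N(\tau)\tau^{-\gamma}$ is at least half of its supremum over $[\tau_j',\infty)$. Then
\[
N(\lambda\tau_j)\le2\lambda^\gamma N(\tau_j)\quad\text{for }\lambda\ge1,\qquad\text{and}\qquad N(\tau_j)\ge\tfrac12\tau_j^{\gamma_0}\quad\text{if }\gamma=1.
\]
Let $B_j$ realize $N(\tau_j)$, and set $w_j(x,t)=(w-B_j)(A_{\tau_j}x,\tau_jt)/N(\tau_j)$.

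On $\{\rho\le\lambda\}$, the function $w_j$ is within $2\lambda^\gamma$ of an affine function. This set contains $\{|x'|^2+|x''|\le c\lambda\}\times\{-\lambda/2\}$. So an affine function of $x$ bounded by $1$ on it is bounded by $C(1+\rho/\lambda)$ everywhere. Summing over dyadic values of $\lambda$, we see that the $w_j$ satisfy \eqref{eq:growth} uniformly.

Each $w_j$ solves a linear parabolic equation. By Proposition \ref{prop:limit}, both flows have the same blow-down, so the coefficients converge to $H^\infty$. A subsequence of $w_j$ converges smoothly on $\OO_\infty$ to a function as in Lemma \ref{lem:liou}. If $\gamma=1$, then \eqref{eq:rows} gives
\[
D_{x'}^2w_j=O\big(\tau_j^{1/2+\beta-\gamma_0}\big)\to0.
\]
So in both cases the limit is an affine function $B$ of $x$.

For a point $p$ with $\rho\le1$, Lemma \ref{lem:heat}(i) bounds $|w_j-B|(p)$ by $K_{t,-2}|w_j-B|(p)$, computed for one of the two rescaled flows. By \eqref{eq:Z}, \eqref{eq:Z1} and \eqref{eq:mom}, $K_{t,-2}(\rho^4+\log(2+1/\ell))\le C$ uniformly in $p$ and $j$. Combined with the locally uniform convergence and \eqref{eq:growth}, this gives
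\[
\sup_{\rho\le1}|w_j-B|\to0.
\]
But this supremum is at least $1$ by construction, a contradiction.

Hence $u-\hat u$ is an affine function of $x$ alone. The K\"ahler potentials therefore differ by a fixed translation in $y$, which is induced by an element of $(\C^*)^n$. \qed

\subsubsection*{Proof of Corollary \ref{cor:A}}

By Theorem \ref{thm:A}, it suffices in each case to show that $Q=0$ and that the $\nu_i$ are bounded.

Suppose the flow is noncollapsed. A ball of radius $c\sqrt\tau$ centered over $(0,-\tau)$ lies over the standard cylinder. On it $|\Rm|\le C/\tau$, and its volume is at most $C\tau^{n/2}\det H(0,-\tau)^{1/2}$. So $\det H(0,-\tau)\ge c\tau^n$. Since $H(0,-\tau)\le C\tau$ by \eqref{eq:E1}, we get $H(0,-\tau)\ge c\tau$. Thus $Q=0$. Moreover $c\tau|\nu_i|^2\le4(a_i+\tau)$, and we let $\tau\to\infty$.

Now let $g$ be an invariant shrinker, with $f$ made invariant by averaging. We have $R\ge0$ by \cite{De25}. So $f$ is proper, $\na f$ is complete, and the action is Hamiltonian. These facts are \cite[Propositions 3.9 and 4.2(ii)]{LZ24} and their immediate consequences, whose proofs use only a lower bound for $R$. The minimum set of $f$ is a compact invariant K\"ahler suborbifold, so it contains a fixed point.

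The flow $-t\,\psi_t^*g$ is therefore a toric ancient flow, with K\"ahler classes $-4\pi t\,c_1(M)$. Scaling gives $Q=0$. It also shows that $P_{-2}$ is a translate of $2P_{-1}$, so all $a_i$ vanish after a translation. Then $\ell(0,-1)=1$. Hence $0$ is an interior point of $\bigcap_i\{\la\nu_i,x\ra\ge-1\}$, which bounds the $\nu_i$. \qed

\subsection{Failure of uniqueness}

Let $n=3$ and $e_3=(0,0,1)\in\lt^*$. Call a simple polyhedron $P=\{\la\nu_i,x\ra+a_i\ge0\}$ \emph{admissible} if it has finitely many facets, a vertex, constants $a_i>0$, and lattice normals with $\la\nu_i,e_3\ra=1$. Then $P_t=P+te_3$. Let $M_P$ be the associated toric orbifold. For a positive definite form $Q$, set
\[
h_i=Q^{-1}(\nu_i,\nu_i),\qquad b_i=\log(1-e^{-\ell_i/h_i}).
\]

Given $T$, add a facet with normal $\nu_0=-(\nu_1+\nu_2+\nu_3)$, where the first three facets meet at a vertex. If $a_0$ is large, the resulting polytopes are simple and have the same normal fan for all $t\in[-T,0]$. On the corresponding compact orbifold, start the flow at time $-T$ from the metric with
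\[
Du=Qx+\sum_{i\ge0}b_i\nu_i.
\]
This metric is smooth by \cite{Ab01}. A compact K\"ahler Ricci flow exists as long as its class is K\"ahler \cite{TZ06}, and the proof is the same for orbifolds. So the flow exists on $[-T,0]$. We call it an \emph{approximating flow} for $(P,Q)$, and normalize it by $Du(0,-1)=0$.

\begin{lem}\label{lem:three}
An approximating flow satisfies $\Box b_i\le0$ and
\begin{equation}\label{eq:three}
G\ge Q,\qquad H(\nu_i,\nu_i)\le h_ie^{b_i},\qquad \Lambda:=\log\frac{\det G}{\det Q}+\sum b_i\le0.
\end{equation}
\end{lem}

\begin{proof}
Initially $G=Q+\sum b_i'\,\nu_i\otimes\nu_i$ and $1+h_ib_i'=e^{-b_i}$. So \eqref{eq:three} holds at time $-T$, the last part by Hadamard's inequality. The first inequality is preserved because $H(\xi,\xi)$ is a subsolution. Next,
\[
\Box b_i=-b_i''\,\big(|\na\ell_i|^2-h_ie^{b_i}\big),\qquad b_i''<0.
\]
The ratio $|\na\ell_i|^2/(h_ie^{b_i})$ equals $1$ on $D_i$. By \eqref{eq:kato}, its logarithm is a strict subsolution wherever it is positive. This proves the second inequality, and with it $\Box b_i\le0$. Finally, $\Lambda$ is smooth by \eqref{eq:bdry}, and $\Box\Lambda=\sum\Box b_i\le0$.
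\end{proof}

\begin{lem}\label{lem:cpt}
Consider a sequence of approximating flows with $Q$ fixed and $T\to\infty$. Suppose their facets are those of a fixed admissible $P$ and at most two extra ones, for which $a_i\to\infty$ and $|\nu_i|^2\le Ca_i$. Then a subsequence converges smoothly on compact sets to a toric ancient flow on $M_P$ with polyhedra $P_t$.
\end{lem}

\begin{proof}
Write $\sum'$ for sums over the facets of $P$, and $\sum''$ for sums over the extra facets. We work on a bounded set of points $(x,t)$, where the extra $b_i$ are bounded.

By \eqref{eq:three}, $G\ge c\,G_0$, where $G_0=\sum'\nu_i\otimes\nu_i/\ell_i$ is the Guillemin metric. Since $P$ is simple, $\det G_0\ge c\prod'\ell_i^{-1}$. As $\Lambda\le0$, it follows that $G$ is comparable to $G_0$ and that $\Lambda\ge-C$. The Evans--Krylov estimates give smooth subconvergence in the interior.

For a fixed $e$, put $\ep_i=\la\nu_i,e\ra$ and $\ep=\sum'|\ep_i|$. The functions
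\[
\pm\Big(y_e-{\sum}'\ep_ib_i\Big)+\ep\Lambda+{\sum}''|\ep_i|b_i
\]
are subsolutions and are bounded above. We compare them with their images under $K_{t,t-1}$. The proofs of \eqref{eq:Z}, \eqref{eq:Z1} and \eqref{eq:Z3} apply to approximating flows. They bound $K_{t,t-1}y_e$, and also $K_{t,t-1}|b_i|$ for the facets of $P$. For an extra facet, Jensen's inequality gives
\[
|\ep_i|(K_{t,t-1}b_i-b_i)\le|\ep_i|/\ell_i\to0.
\]
We conclude that $y-\sum'\nu_i\log\ell_i$ is uniformly bounded.

Thus the orbit with a given moment coordinate differs from the corresponding Guillemin orbit by a bounded element of $(\C^*)^n$. Since $H\le Q^{-1}$, the map $x$ is also uniformly bounded on compact subsets of $M_P$. On such sets the metrics are therefore uniformly equivalent to the Guillemin metric, in fixed holomorphic charts. The interior estimates of \cite{SW12} give smooth subconvergence. In the limit $x$ is proper with bounded gradient, so the metrics are complete.
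\end{proof}

By \eqref{eq:three}, a limit of approximating flows for $(P,Q)$ has asymptotic form $Q$. It is unique by Theorem \ref{thm:A}, and we denote it by $g_{P,Q}$.

The same theorem shows that $u(x-se_3,t-s)-u(x,t)$ is affine in $x$. So $u_t+\partial_3u=\la b,x\ra+c$. Differentiating in $x$ and letting $t\to-\infty$ gives $b=Qe_3$. The Ricci form is $\sqrt{-1}\partial\bar\partial u_t$, so $g_{P,Q}$ is a steady soliton:
\begin{equation}\label{eq:steady}
\Rc=\na^2\la Qe_3,x\ra.
\end{equation}

We now compute the effect of one distant facet. For $h\in(0,1)$, define $h^+>h$ and $\vartheta(h)$ by
\[
h^+(1-e^{-1/h^+})=h,\qquad\vartheta(h)=\frac1h-\frac1{h^+}=\frac{e^{-1/h^+}}h.
\]
Note that $\vartheta(h)\to0$ as $h\to0$. If $h=Q^{-1}(\xi,\xi)\in(0,1)$, set
\[
\Phi_\xi(Q)=Q-\vartheta(h)\,\xi\otimes\xi.
\]
This form is positive definite. It satisfies $\Phi_\xi(Q)^{-1}(\xi,\xi)=h^+$ and $\det\Phi_\xi(Q)=(h/h^+)\det Q$.

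\begin{lem}\label{lem:wall}
Let $\la\xi,e_3\ra=0$ and $Q^+=\Phi_\xi(Q)$. Let $P^L$ be admissible and obtained from $P$ by adding a facet $(\nu^L,a^L)$, with $\nu^L/L\to\xi$ and $a^L/L^2\to1$. Then $g_{P^L,Q^+}\to g_{P,Q}$ smoothly on compact subsets of $M_P\times(-\infty,0)$ as $L\to\infty$.
\end{lem}

Such $P^L$ exist: take $a^L$ generic. For large $L$ all vertices of $P$ survive, so $M_P$ is an open subset of $M_{P^L}$.

\begin{proof}
By a diagonal argument we may replace $g_{P^L,Q^+}$ by approximating flows with $T\ge L^2$. These subconverge by Lemma \ref{lem:cpt}. By Theorem \ref{thm:A}, it suffices to show that the limit has asymptotic form $Q$.

Consider the set $\{t=-L^{3/2},\ |x|\le L^{7/8}\}$. On it $e^{b_i}\to h/h^+$ for the new facet, and $b_i\to0$ for all others. Choose coordinates in which $Q^+=I$ and $\xi$ lies along the first axis. By \eqref{eq:three}, any limit $H^*$ of values of $H$ on this set satisfies
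\[
H^*\le I,\qquad H^*_{11}\le h/h^+,\qquad\det H^*\ge h/h^+.
\]
Equality holds in Hadamard's inequality, so $H^*=\operatorname{diag}(h/h^+,1,1)=Q^{-1}$.

Since $H$ is bounded, $x$ has variance $O(L^{3/2})$ for the heat kernel at time $-L^{3/2}$ based at a fixed point of space-time. So the kernel concentrates on the set above, and $H\le K_{t,-L^{3/2}}H\to Q^{-1}$. The limit flow thus satisfies $G\ge Q$. The bound $\Lambda\le0$ becomes $\det G\le\det Q\prod'e^{-b_i}$. Hence $G(0,t)\to Q$ as $t\to-\infty$.
\end{proof}

\begin{lem}\label{lem:game}
There are positive definite forms $S_0\ne\hat S_0$ on $\R^2$ and covectors $\xi_j$ such that the sequences $S_{j+1}=\Phi_{\xi_j}(S_j)$ and $\hat S_{j+1}=\Phi_{\xi_j}(\hat S_j)$ are defined and both tend to zero.
\end{lem}

\begin{proof}
Put $\vartheta_0=\vartheta(\frac12)\in(0,2)$ and $\varpi(r)=\sup_{h\le r}\vartheta(h)/\vartheta_0$. Fix $\eta\in(0,\frac14)$ with $\varpi(\eta)\le1$. Call a pair $(S,\hat S)$ \emph{crossed} if $S^{-1}\hat S$ has one eigenvalue at most $\eta$ and one at least $1/\eta$. This condition is symmetric in the two forms.

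Let $(S,\hat S)$ be crossed. Normalize $S=I$, and let $e$ be a unit eigenvector for the smaller eigenvalue of $\hat S$. We claim that, for every small $\ep$, finitely many moves lead to a crossed pair $(S',\hat S')$ with
\begin{equation}\label{eq:phase}
\tfrac12S\le S'\le S,\qquad\hat S'\le2S/\eta,\qquad\hat S'(e,e)\le2\ep^2.
\end{equation}

Every move will have $\hat S^{-1}(\xi,\xi)=\frac12$ for the current $\hat S$. It lowers $\tr\hat S$ by $\vartheta_0|\xi|^2$. As long as the current $S$ is at least $\frac12I$, it lowers $\tr S$ by at most $\varpi(2|\xi|^2)$ times this amount.

First take $\xi$ parallel to $e$. Then $2|\xi|^2=\hat S(e,e)\le\eta$. Each move multiplies $\hat S(e,e)$ by $1-\vartheta_0/2$ and fixes the other eigenvalue. Stop when $\hat S(e,e)\le2\ep^2$. In total, $\tr S$ has dropped by at most $\eta\varpi(\eta)<\frac14$.

Next, while the larger eigenvalue of $\hat S$ exceeds $2/\eta$, take $|\xi|=\ep$. A direction with $\hat S^{-1}(\xi,\xi)=\frac12$ exists by the intermediate value theorem. After finitely many moves the larger eigenvalue lies in $[1/\eta,2/\eta]$. In this stage $\tr S$ drops by at most $\varpi(2\ep^2)$ times the initial trace of $\hat S$. This is less than $\frac14$ for small $\ep$, which proves the claim.

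Now apply the claim to $(\hat S',S')$, with the roles exchanged, and obtain a crossed pair $(\hat S'',S'')$. Let $e'$ be the eigenvector used, scaled so that $|e'|=1$. Then $\hat S'(e',e')\ge1/(2\eta)$. By \eqref{eq:phase}, $e'$ has distance at least $\frac13$ from $\R e$. We have $S''(e,e)\le4\ep^2/\eta$, and $S''(e',e')$ can be made as small as we like. So we can arrange $S''\le S/2$.

Starting from any crossed pair and repeating, we get $S_j\to0$. Then $\hat S_j\to0$ by \eqref{eq:phase} and monotonicity.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:B}}

Set $Q_j=S_j+x_3^2$ and $\hat Q_j=\hat S_j+x_3^2$. Let $P^0$ have normals $(0,0,1)$, $(1,0,1)$, $(0,1,1)$ and constants $a_i=1$. Obtain $P^{j+1}$ from $P^j$ as in Lemma \ref{lem:wall}, using $(\xi_j,0)$ and a large $L_j$. Write
\[
g_j=g_{P^j,Q_j},\qquad\hat g_j=g_{P^j,\hat Q_j},\qquad M=\bigcup_jM_{P^j}.
\]

Before choosing $L_j$, fix a compact set $\mathcal K_j\subset M_{P^j}\times(-\infty,0)$. We take these sets to be increasing and to exhaust $M\times(-\infty,0)$. For both flows, we require that $\mathcal K_j$ contain:
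\begin{itemize}
\item the balls of radius $j$ about a fixed base point, for $-j\le t\le-1/j$;
\item a point at which $G$ is within $2^{-j}$ of the asymptotic form.
\end{itemize}
By Lemma \ref{lem:wall}, we can choose $L_j$ so that $g_{j+1}$ and $\hat g_{j+1}$ are as close as we like to $g_j$ and $\hat g_j$ in $C^j(\mathcal K_j)$.

If these errors decrease fast enough, the flows converge smoothly to flows $g$ and $\hat g$ on $M$. The first requirement makes the limits complete. Both satisfy $G\ge x_3^2$, and by the second requirement and Lemma \ref{lem:game}, both have asymptotic form $x_3^2$. By \eqref{eq:steady}, both satisfy $\Rc=\na^2x_3$, and the field $\na x_3$ depends only on $J$ and the action. Their K\"ahler forms have the same periods, because $g_j$ and $\hat g_j$ have the same polyhedron for every $j$.

Finally, $Q_0\ne\hat Q_0$, so the functions $G(x,t)$ of $g_0$ and $\hat g_0$ differ at some point. For small enough errors they still differ in the limit. An equivariant biholomorphism is an element of $(\C^*)^3$, and does not change $G$ as a function on the polyhedron. Hence no such map carries $g$ to $\hat g$. \qed

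\end{document}
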